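\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\ind}{\mathbf{1}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}
\newenvironment{Proof}{\par\medskip\noindent{\em Proof.} }
{\hfill$\square$\par\medbreak}
\numberwithin{equation}{section}

\begin{document}

\title{Normal approximation for sums of Bernoulli products --
a short proof of the Kolmogorov bound for subgraph counts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Privault and Serafin
on the Kolmogorov distance between a standardized subgraph count in the
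Erd\H{o}s-R\'enyi random graph and the normal distribution. The proof adds one
copy of the graph, applies the tangent line inequality for convex functions,
and estimates a single variance. It treats all edge probabilities at once,
and gives an explicit constant that depends only on the number of edges of
the graph being counted.
\end{abstract}

\section{Introduction}

Berry-Esseen bounds for functionals of Bernoulli sequences have been obtained
by combining the Stein method with discrete Malliavin calculus \cite{KRT},
\cite{PS}, \cite{ERTZ}, with characteristic functions \cite{Rol}, \cite{ER},
and with exchangeable pairs \cite{SZ}, \cite{Zhang}. In this paper we show
that for subgraph counts an elementary convexity argument is enough.
\medskip

Let $G$ be a graph with $v_G$ vertices, none of them isolated, and $e_G\geq1$
edges. For $n\geq v_G$ and $p\in(0,1)$, let $N_G$ be the number of copies of
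$G$ in the random graph $\mathbb{G}_n(p)$, which contains each edge of the
complete graph $K_n$ independently with probability $p$. Set
$$
\widetilde N_G:=\frac{N_G-\E[N_G]}{\sqrt{\Var[N_G]}}.
$$
Ruci\'nski \cite{Ruc} determined the sequences $p=p_n$ for which
$\widetilde N_G$ converges in law to a standard normal variable
$\mathcal N$. Barbour, Karo\'nski and Ruci\'nski \cite{BKR} then gave a rate
in the Wasserstein distance. Whether the same rate holds for
$$
d_K(F,\mathcal N):=\sup_{z\in\R}|P(F\leq z)-P(\mathcal N\leq z)|
$$
remained open until R\"ollin \cite{Rol} settled the case of triangles, and
Privault and Serafin proved in Theorem~4.2 of \cite{PS} that for every $G$,
\begin{equation}\label{eq:main}
d_K(\widetilde N_G,\mathcal N)\leq C_G
\Big((1-p)\min_{\substack{H\subset G\\ e_H\geq1}}n^{v_H}p^{e_H}\Big)^{-1/2},
\end{equation}
where $C_G$ depends only on $e_G$. Our goal is a simpler proof of
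\eqref{eq:main}. We obtain it with $C_G=(16e_G)^{e_G}$, see
Theorem~\ref{thm:main}.
\medskip

The proof in \cite{PS} expands $N_G$ into multiple stochastic integrals,
applies a general bound for sums of such integrals (Theorem~3.1 there, which
we neither use nor reprove), and estimates three families of contraction
norms. Two simpler proofs have appeared since. Eichelsbacher and Redno\ss\
\cite{ER} use the decomposition of \cite{BKR}, a differential equation for
the characteristic function and the smoothing inequality. This leaves them
with variances of triple sums, that is, with sums over six copies of $G$.
Eichelsbacher, Redno\ss, Th\"ale and Zheng \cite{ERTZ}, whose work is the
closest to ours, simplify the Malliavin-Stein bound by a monotonicity
argument of Shao and Zhang \cite{SZ}. They avoid the multiplication formula,
but still use the discrete gradient, the divergence and the inverse
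Ornstein-Uhlenbeck operator, and have two different error terms to estimate.
The recent bound of Janisch \cite{Jan} for dependency graphs gives
\eqref{eq:main} when $p$ stays away from $0$, but in general loses powers of
$p$ as $p\to0$.
\medskip

Our proof consists of the three inequalities
\begin{equation}\label{eq:chain}
d_K(\widetilde N_G,\mathcal N)
\leq\frac{\sqrt{2\Var[Q]}}{\Var[N_G]}
\leq\frac{2^{5e_G/2}M}{\sqrt{\Var[N_G]}}
\leq 8^{e_G}
\Big((1-p)\min_{\substack{H\subset G\\ e_H\geq1}}\E[N_H]\Big)^{-1/2}.
\end{equation}
Here $Q$ counts the ordered pairs of copies of $G$ in $\mathbb G_n(p)$ that
share an edge, and $M$ is the largest expected number of ways to complete a
given nonempty set of edges to a copy of $G$. The first inequality uses no
operators, expansions or smoothing, and it has no remainder term. The second
compares one sum over four copies of $G$ directly with $\Var[N_G]$, so that
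small and large $p$ need no separate treatment. The third is a double count.
Neither $M$ nor $\Var[N_G]$ has to be evaluated, and vertices are counted
only in the last line of the proof.
\medskip

Several ingredients are borrowed, although everything we use is proved below.
Lemma~\ref{lem:stein} restates classical properties of the solution of the
Stein equation, see Lemmas~2.2 and 2.3 of \cite{CGS}. The idea that these
monotonicity properties give Kolmogorov bounds for unbounded couplings is due
to \cite{SZ}, and Proposition~\ref{prop:convex} is a form of that idea which
needs no exchangeable pair. Adding a copy of $G$ is the usual size-bias
coupling \cite{BHJ}, \cite{GR}. It was combined with the convexity of the
exponential function in \cite{GG} to prove tail bounds. The parameter $M$ is
that of Kim and Vu \cite{KV}, and summing over overlapping copies one at a
time is standard, see \cite{BKR} and Chapter~6 of \cite{JLR}. What we
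believe to be new is the use of the two-sided bound \eqref{eq:hyp} for the
size-bias coupling in normal approximation, and the resulting first
inequality in \eqref{eq:chain}.
\medskip

Section~\ref{s2} derives a Kolmogorov bound from a covariance inequality for
convex functions. Section~\ref{s3} proves the first two inequalities in
\eqref{eq:chain} for general sums of Bernoulli products.
Section~\ref{s4} proves the third one and deduces \eqref{eq:main}.

\section{Notation and preliminaries}\label{s2}

Let $(X_k)_{k\in K}$ be a finite family of independent random variables with
$P(X_k=1)=p$ and $P(X_k=0)=1-p$, where $p\in(0,1)$. Apart from $\mathcal N$,
all random variables below are functions of this family, and so take finitely
many values. We write $\widetilde F:=(F-\E[F])/\sqrt{\Var[F]}$. For
$S\subset K$ let $I_S:=\prod_{k\in S}X_k$, with $I_\emptyset:=1$. Since
$I_SI_T=I_{S\cup T}$, we have
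\begin{equation}\label{eq:cov}
\Cov(I_S,I_T)=p^{|S\cup T|}\big(1-p^{|S\cap T|}\big)
=\E[I_S]\,\E[I_T]\big(p^{-|S\cap T|}-1\big)\geq0.
\end{equation}
A prime on a function denotes its left derivative. Every convex function
$g:\R\to\R$ satisfies the tangent line inequalities
\begin{equation}\label{eq:tangent}
g'(x)(y-x)\leq g(y)-g(x)\leq g'(y)(y-x),\qquad x,y\in\R.
\end{equation}
Let $\Phi$ be the distribution function of $\mathcal N$. The next lemma says
that the Stein equation is solved by a difference of two convex functions.

\begin{lemma}\label{lem:stein}
For every $z\in\R$ there are convex functions $g,h:\R\to\R$ with
$0\leq g'\leq1$ and $0\leq h'\leq1$ such that
\begin{equation}\label{eq:stein}
\ind_{\{x\leq z\}}-\Phi(z)=\big(g'(x)-xg(x)\big)-\big(h'(x)-xh(x)\big),
\qquad x\in\R.
\end{equation}
\end{lemma}
\begin{Proof}
Let
$$
R(x):=\sqrt{2\pi}\,e^{x^2/2}\Phi(x)=\int_0^\infty e^{xt-t^2/2}\,dt .
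$$
The first expression gives $R'(x)=1+xR(x)$. The second shows that $R$ is
convex and that $R'(x)\to0$ as $x\to-\infty$. Define
$$
f(x):=\begin{cases}(1-\Phi(z))R(x),&x\leq z,\\
\Phi(z)R(-x),&x>z.\end{cases}
$$
The two formulas agree at $z$, so $f$ is continuous, and
$f'(x)-xf(x)=\ind_{\{x\leq z\}}-\Phi(z)$ for all $x$. Hence \eqref{eq:stein}
holds with $h(x):=\max(x-z,0)$ and $g:=f+h$.

We have $h'(x)=\ind_{\{x>z\}}$, so $g'(x)=xf(x)+1-\Phi(z)$ is continuous.
It equals $(1-\Phi(z))R'(x)$ for $x\leq z$ and $1-\Phi(z)R'(-x)$ for $x>z$.
Therefore $g'$ is nondecreasing, with limits $0$ at $-\infty$ and $1$ at
$+\infty$.
\end{Proof}

\begin{prop}\label{prop:convex}
Let $F,U,V$ be random variables such that $\Var[F]>0$ and
\begin{equation}\label{eq:hyp}
\E[Ug'(F)]\leq\Cov(F,g(F))\leq\E[Vg'(F)]
\end{equation}
for every convex function $g:\R\to\R$. Then
$$
d_K(\widetilde F,\mathcal N)\leq
\frac{\sqrt{\Var[U]}+\sqrt{\Var[V]}}{2\Var[F]}.
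$$
\end{prop}
\begin{Proof}
The triple $(\widetilde F,U/\Var[F],V/\Var[F])$ also satisfies
\eqref{eq:hyp}, so we may assume $\E[F]=0$ and $\Var[F]=1$. Taking $g(x)=x$
and $g(x)=-x$ in \eqref{eq:hyp} gives $\E[U]=\E[V]=1$. Hence \eqref{eq:hyp}
can be rewritten as
$$
\E\big[(1-V)\big(g'(F)-\tfrac12\big)\big]
\leq\E[g'(F)-Fg(F)]
\leq\E\big[(1-U)\big(g'(F)-\tfrac12\big)\big].
$$
If $0\leq g'\leq1$, then by the Cauchy-Schwarz inequality the middle term
lies in the interval
$\big[-\frac12\sqrt{\Var[V]},\,\frac12\sqrt{\Var[U]}\big]$. By
Lemma~\ref{lem:stein}, $P(F\leq z)-\Phi(z)$ is the difference of two numbers
in this interval, so its absolute value is at most the length of the
interval.
\end{Proof}

\section{Kolmogorov bounds for sums of Bernoulli products}\label{s3}

Let $\mathcal A$ be a nonempty family of $d$-element subsets of $K$, where
$d\geq1$. The letters $a,b,a',b'$ always range over $\mathcal A$. We write
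$a\sim b$ when $a\cap b\neq\emptyset$, which includes the case $a=b$, and
$\sum_{a\sim b}$ denotes a sum over ordered pairs. Define
$$
F:=\sum_aI_a,\qquad Q:=\sum_{a\sim b}I_{a\cup b},\qquad
m_S:=\sum_{b:\,b\supset S}p^{|b\setminus S|},\qquad
M:=\max_{\emptyset\neq S\subset K}m_S .
$$
By \eqref{eq:cov},
\begin{equation}\label{eq:var}
\Var[F]=\sum_{a\sim b}p^{|a\cup b|}\big(1-p^{|a\cap b|}\big)>0.
\end{equation}

\begin{theorem}\label{thm:general}
We have
$$
d_K(\widetilde F,\mathcal N)\leq\frac{\sqrt{2\Var[Q]}}{\Var[F]}
\leq\frac{2^{5d/2}M}{\sqrt{\Var[F]}}.
$$
\end{theorem}
\begin{Proof}
{\em Step 1: construction of $U$ and $V$.} Let $F_a:=\sum_bI_{b\setminus a}$
be the value of $F$ after $X_k$ is set to $1$ for all $k\in a$. Then $F_a$
does not depend on $(X_k)_{k\in a}$, it equals $F$ when $I_a=1$, and
$$
F_a-F=\sum_{b:\,b\sim a}(I_{b\setminus a}-I_b)
=\sum_{b:\,b\sim a}(1-I_{a\cap b})I_{b\setminus a}.
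$$
Let $g$ be convex. Since $\E[I_ag(F)]=\E[I_ag(F_a)]=p^d\,\E[g(F_a)]$, we have
$$
\Cov(F,g(F))=p^d\sum_a\E[g(F_a)-g(F)],
$$
and \eqref{eq:tangent} yields
$$
p^d\sum_{a\sim b}\E\big[(I_{b\setminus a}-I_b)g'(F)\big]
\leq\Cov(F,g(F))\leq
p^d\sum_{a\sim b}\E\big[(1-I_{a\cap b})I_{b\setminus a}\,g'(F_a)\big].
$$
The variable $I_{b\setminus a}\,g'(F_a)$ is independent of $(X_k)_{k\in a}$,
so
\begin{align*}
p^d\,\E\big[(1-I_{a\cap b})I_{b\setminus a}\,g'(F_a)\big]
&=\big(1-p^{|a\cap b|}\big)\E\big[I_aI_{b\setminus a}\,g'(F_a)\big]\\
&=\big(1-p^{|a\cap b|}\big)\E\big[I_{a\cup b}\,g'(F)\big].
\end{align*}
Thus \eqref{eq:hyp} holds with $U:=U_1-U_2$ and $V$, where
$$
U_1:=\sum_{a\sim b}p^dI_{b\setminus a},\qquad
U_2:=\sum_{a\sim b}p^dI_b,\qquad
V:=\sum_{a\sim b}\big(1-p^{|a\cap b|}\big)I_{a\cup b}.
$$

\noindent{\em Step 2: comparison with $Q$.} In each of these three sums, the
term indexed by $(a,b)$ has the form $cI_S$ with
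$$
c\geq0,\qquad S\subset a\cup b,\qquad\E[cI_S]\leq\E[I_{a\cup b}],
$$
because $|a\cup b|=d+|b\setminus a|\leq2d$. By the second formula in
\eqref{eq:cov}, the covariance of the terms indexed by $(a,b)$ and $(a',b')$
is therefore at most $\Cov(I_{a\cup b},I_{a'\cup b'})$. Hence each of
$U_1,U_2,V$ has variance at most $\Var[Q]$. Since $\Cov(U_1,U_2)\geq0$ by
\eqref{eq:cov}, we also have $\Var[U]\leq2\Var[Q]$. The first inequality of
the theorem now follows from Proposition~\ref{prop:convex}.
\medskip

\noindent{\em Step 3: the variance of $Q$.} By \eqref{eq:cov},
$$
\Var[Q]=\sum_{a\sim b}\ \sum_{a'\sim b'}
p^{|a\cup b\cup a'\cup b'|}\big(1-p^{|(a\cup b)\cap(a'\cup b')|}\big).
$$
The last factor is the probability that $X_k=0$ for some $k$ in one of the
four sets $a\cap a'$, $a\cap b'$, $b\cap a'$, $b\cap b'$. We apply the union
bound. The four resulting sums are equal by symmetry, so
\begin{equation}\label{eq:four}
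\Var[Q]\leq4\sum_{a\sim a'}\big(1-p^{|a\cap a'|}\big)
\sum_{b:\,b\sim a}\ \sum_{b':\,b'\sim a'}p^{|a\cup a'\cup b\cup b'|}.
\end{equation}
For any $T\subset K$, grouping the sets $b$ according to $S=b\cap T$ gives
\begin{equation}\label{eq:add}
\sum_{b:\,b\cap T\neq\emptyset}p^{|T\cup b|}
\leq p^{|T|}\sum_{\emptyset\neq S\subset T}m_S\leq2^{|T|}Mp^{|T|}.
\end{equation}
In \eqref{eq:four} we apply \eqref{eq:add} first to the sum over $b'$, with
$T=a\cup a'\cup b$ and $|T|\leq3d-2$, and then to the sum over $b$, with
$T=a\cup a'$ and $|T|\leq2d-1$. Using \eqref{eq:var}, we get
$$
\Var[Q]\leq2^{5d-1}M^2\sum_{a\sim a'}\big(1-p^{|a\cap a'|}\big)p^{|a\cup a'|}
=2^{5d-1}M^2\,\Var[F],
$$
which is the second inequality.
\end{Proof}

\section{Application to random graphs}\label{s4}

Now let $K$ be the edge set of $K_n$, and let $X_k$ indicate that the edge
$k$ belongs to $\mathbb G_n(p)$. A graph without isolated vertices is
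determined by its edge set, and we identify the two. Taking for $\mathcal A$
the family of copies of $G$ in $K_n$, we have $d=e_G$ and $F=N_G$. It remains
to compare $M$ with the variance.

\begin{lemma}\label{lem:M}
There is a subgraph $H\subset G$ with $e_H\geq1$ such that
$$
(1-p)\,\E[N_H]\,M^2\leq2^d\,\Var[N_G].
$$
\end{lemma}
\begin{Proof}
Choose $S_0\neq\emptyset$ with $m_{S_0}=M$. As $M>0$, the set $S_0$ lies in a
copy of $G$, so it is a copy of some $H\subset G$ with $e_H\geq1$ and no
isolated vertices. Permutations of the vertices of $K_n$ preserve
$\mathcal A$, hence $m_S=M$ for every copy $S$ of $H$ in $K_n$. Therefore
$$
\E[N_H]\,M^2\leq\sum_{S\neq\emptyset}p^{|S|}m_S^2
=\sum_{a\sim b}\ \sum_{\emptyset\neq S\subset a\cap b}p^{2d-|S|}
\leq2^d\sum_{a\sim b}p^{|a\cup b|},
$$
where we used $2d-|S|\geq|a\cup b|$ for $S\subset a\cap b$. By
\eqref{eq:var}, the last sum is at most $\Var[N_G]/(1-p)$.
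\end{Proof}

We can now prove Theorem~4.2 of \cite{PS}, with an explicit constant.

\begin{theorem}\label{thm:main}
Suppose that $G$ has $e_G\geq1$ edges and no isolated vertices. For all
$n\geq v_G$ and $p\in(0,1)$,
\begin{align*}
d_K(\widetilde N_G,\mathcal N)
&\leq8^{e_G}
\Big((1-p)\min_{\substack{H\subset G\\ e_H\geq1}}\E[N_H]\Big)^{-1/2}\\
&\leq(16e_G)^{e_G}
\Big((1-p)\min_{\substack{H\subset G\\ e_H\geq1}}n^{v_H}p^{e_H}\Big)^{-1/2}.
\end{align*}
\end{theorem}
\begin{Proof}
The first inequality follows from Theorem~\ref{thm:general} and
Lemma~\ref{lem:M}, since $2^{5d/2}2^{d/2}=8^d$. For the second, every
$H\subset G$ with $e_H\geq1$ has $v_H\leq v_G\leq\min(n,2e_G)$, and so
$$
\E[N_H]\geq\binom n{v_H}p^{e_H}\geq\Big(\frac n{v_H}\Big)^{v_H}p^{e_H}
\geq(2e_G)^{-2e_G}\,n^{v_H}p^{e_H}.
$$
\end{Proof}

The rates listed in \cite{PS} for cycles, complete graphs and trees follow by
evaluating the minimum in Theorem~\ref{thm:main}. For a triangle it equals
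$\min(n^2p,n^3p^3)$, which gives the bound of \cite{Rol}. As observed in
\cite{ERTZ}, \eqref{eq:main} extends to graphs with isolated vertices,
because these only multiply $N_G$ by a deterministic factor.

\end{document}
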